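\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\real}{\mathbb{R}}
\newcommand{\intg}{\mathbb{Z}}
\newcommand{\rat}{\mathbb{Q}}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Witt}{\operatorname{Witt}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title{Bundles of Witt Spaces and Hermitian K-Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55N33, 57Q50, 57Q20, 55R40, 55R12, 19G38}
\keywords{Intersection Homology, Witt Spaces, Block Bundles, Classifying Spaces,
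Hermitian K-Theory, Transfer}

\begin{abstract}
We study block bundles whose blocks are Witt spaces and are required to be
products only in intersection homology. For highly connected fibers with
spherical boundary, we prove that the classifying space of such bundles is the
classifying space of the isometry group of the intersection form. This holds
integrally, rationally and at odd primes, in every positive even dimension and
without stabilization. It gives geometric models for hermitian K-theory,
extending to families the description of Witt groups by singular spaces due to
Siegel and Pardon. For arbitrary fibers and field coefficients we compute all
homotopy groups of the classifying space. We deduce that, for rational
coefficients and spherical boundary, every characteristic class comes from the
monodromy, and so does the projection of the Witt orientation of the total space.
\end{abstract}

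\maketitle
\tableofcontents

\section{Introduction}

Integrating characteristic classes of the vertical tangent bundle over the
fibers of a smooth bundle produces its Miller-Morita-Mumford classes.
For the fibers $\#_g (S^m\times S^m)$, they account for the entire stable rational
cohomology of the moduli space, by Madsen and Weiss \cite{mw} for $m=1$ and by
Galatius and Randal-Williams \cite{grw} for $m\geq 3$. The classes
$\kappa_{L_i}$ obtained from Hirzebruch's polynomials play a special role:
Atiyah \cite{atiyah} showed that they depend only on the flat bundle formed
by the middle cohomology groups of the fibers.

A singular space has no tangent bundle, but it may still have a signature and an
$L$-class. This is the case for the Witt spaces of Siegel \cite{siegel}, whose
intersection homology \cite{gm} satisfies Poincar\'e duality. Siegel proved that
the bordism group of Witt spaces in dimension $4k>0$ is the Witt group of $\rat$,
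and Pardon \cite{pardon} established an integral counterpart. Turning from
single spaces to families, Banagl \cite{banagl} showed that the transfer of a
block bundle with manifold fiber over a Witt space carries the Witt and
$L$-homology orientations of the base to those of the total space. His argument
views the bundle as a mock bundle in the sense of Buoncristiano, Rourke and
Sanderson \cite{brs}, and in that framework the blocks may be singular as well.
One is led to ask what the resulting bundles of singular spaces are, and which
invariants they have besides the $L$-class. The present paper answers these
questions.

Let $R$ be a subring of $\rat$ or a prime field of odd characteristic.
Intersection homology and the Witt condition are taken with coefficients in $R$.
A \emph{homology bundle} over a simplicial complex assigns to each simplex $\sigma$
a Witt space $E_\sigma$ of dimension $d+\dim\sigma$. These blocks fit together as
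the simplices do, and all inclusions $E_\tau\subset E_\sigma$ are isomorphisms on
intersection homology. The fiber $F$ is either closed or has boundary $S^{d-1}$,
and in the second case the bundle of boundaries is trivialized. Oriented PL fiber
bundles and the block bundles of Casson \cite{casson} with Witt fiber are
examples. Homology bundles have a classifying space, and we write $\cB_F$ for the
component of $F$. The intersection form is denoted by $\lambda$. Our first result
is Theorem \ref{thm.highly}:

\begin{thm*}
Let $F$ be a Witt space of dimension $2m\geq 2$ with boundary $S^{2m-1}$, such
that $IH_0(F)=R$ and $IH_i(F)=0$ for $i\neq 0,m$. Then monodromy is a homotopy
equivalence
\[ \cB_F \simeq B\Aut (IH_m(F),\lambda). \]
\end{thm*}

Thus every flat bundle with fiber $(IH_m(F),\lambda)$, over a complex of any
dimension, is the intersection homology of a homology bundle, and that bundle is
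unique up to concordance. On stabilizing and applying the plus construction,
one obtains Karoubi's hermitian K-theory of $R$ (Corollary \ref{cor.gw}). This
is the singular analog of the Madsen-Weiss theorem. For $R=\intg$ it implies that
a stable rational characteristic class of smooth bundles extends to singular
bundles if and only if it is a polynomial in the $\kappa_{L_i}$
(Corollary \ref{cor.kappa}).

For a general fiber, let $V(F)$ be the graded module $IH_*(F)$, with degree zero
omitted if $F$ has a boundary. Let $\Gamma(F)$ be its group of isometries, required
to fix the class of a point if $F$ is closed. We prove
(Theorems \ref{thm.homotopy} and \ref{thm.homology}):

\begin{thm*}
Let $R$ be a field and $F$ a fiber of dimension $d\geq 2$.
\begin{enumerate}
\item A fiber $F'$ with the same boundary lies in $\cB_F$ if and only if $V(F')$ is
isometric to $V(F)$.
\item We have $\pi_1\cB_F=\Gamma(F)$. For $k\geq 1$, the group $\pi_{k+1}\cB_F$ is
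the space of graded skew-adjoint endomorphisms of $V(F)$ of degree $k$.
\item If $R=\rat$ and $\partial F=S^{d-1}$, then monodromy $\cB_F\to B\Gamma(F)$ is
an isomorphism on integral homology.
\end{enumerate}
\end{thm*}

Part (3) says that such bundles have no characteristic classes, in any cohomology
theory, beyond those of their monodromy. Applied to Witt bordism, it shows that
the orientation class of the total space, projected to a Witt base, depends only
on the monodromy (Theorem \ref{thm.transfer}). This extends to singular bases and
singular fibers a principle established by L\"uck and Ranicki \cite{lr} for the
surgery transfer.

The proofs rest on one geometric statement, Theorem \ref{thm.realize}: over a field,
any graded Lagrangian in the intersection homology of an irreducible closed Witt
space, with zero component in degree zero, is the kernel for some Witt null-bordism.
To prove it we attach singular handles along intersection homology classes. In
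the middle dimension such a handle is essentially the trace of Siegel's surgery
\cite{siegel}, whose integral form is due to Pardon \cite{pardon}. A class below
the middle dimension may pass through the singular set and need not have a trivial
normal bundle. We push it into a hypersurface and argue by induction on the
dimension. The classes above the middle dimension are removed by a single cone.

Homology bundles are modeled on the homology cobordism bundles of Martin and
Maunder \cite{mm}, with intersection homology in place of ordinary homology.
For manifolds, the rational homotopy theory of block bundles with highly connected
fiber was worked out by Berglund and Madsen \cite{bm}; it involves Pontrjagin
classes and free Lie algebras, both of which disappear here. Cobordism categories
with prescribed Baas-Sullivan singularities were studied by Perlmutter
\cite{perlmutter}. Algebraic analogs of the Madsen-Weiss theorem, with
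Poincar\'e chain complexes as objects, were proved by Hebestreit and Steimle
\cite{hs}. Analytic Gysin maps for Witt spaces are treated by Albin, Banagl and
Piazza \cite{abp}.

Two limits of our results should be stated. They classify homology bundles up to
concordance, and do not classify locally trivial bundles with a fixed singular
fiber. For fibers that are not highly connected, we assume that $R$ is a field,
and we do not determine the $k$-invariants of $\cB_F$.

\section{Witt Spaces and Lagrangians}
\label{sec.witt}

The ring $R$ is fixed as in the introduction. We write $IH_*$ for PL intersection
homology with coefficients in $R$ and lower middle perversity
$\bar m(c)=\lfloor (c-2)/2\rfloor$. For a graded module $L$, let $L[s]$ be $L$
shifted up by $s$. Pseudomanifolds are compact, oriented and PL. They may have a
collared boundary and need not be normal.

\begin{defn}
A pseudomanifold is a \emph{Witt space} (over $R$) if for every link $L$ of a
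singular stratum, $IH_r(L)=0$ when $\dim L=2r$, and $IH_r(L)$ is torsion free when
$\dim L=2r+1$. It is \emph{irreducible} if its regular part is connected, that is,
if $IH_0=R$.
\end{defn}

For $R=\rat$ these are Siegel's spaces. For $R=\intg$ they are the intersection
homology Poincar\'e spaces of \cite{gs}, \cite{pardon}, \cite{blm}. We use the
following standard facts, for which see these sources and \cite{friedman}.

\medskip
\noindent\textbf{(W1)} The Witt condition is local, independent of the
stratification, and unaffected by taking the product with a manifold. Hence it
passes to boundaries, to bicollared hypersurfaces and the regions they bound, and
to spaces glued along such regions in their boundaries. Excision and
Mayer-Vietoris sequences are available for these decompositions, as is the
K\"unneth theorem with a manifold factor. For $R=\rat$, a product of Witt spaces is
a Witt space.

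\medskip
\noindent\textbf{(W2)} Let $Y$ be a closed Witt space of dimension $n\geq 1$. The
closed cone $cY$ is a Witt space if $n=2r$ and $IH_r(Y)=0$, or if $n=2r+1$ and
$IH_r(Y)$ is torsion free. In that case $IH_i(Y)\to IH_i(cY)$ is an isomorphism for
$2i<n$, and $IH_i(cY)=0$ for $2i\geq n$.

\medskip
\noindent\textbf{(W3)} If $X$ is a Witt space of dimension $n$ with
$\partial X=A\sqcup A'$, then $IH_i(X,A')\cong IH^{n-i}(X,A)$, and intersection
cohomology obeys the universal coefficient theorem. The resulting intersection
numbers $x\cdot y$ are graded symmetric and are preserved by inclusions of
codimension zero. If $x$ comes from $A$ and $t\in IH_*(X,A)$, then
$x\cdot t=\pm x\cdot\partial t$, the latter computed in $A$. In particular, the
kernel of $IH_*(\partial X)\to IH_*(X)$ is isotropic. If $R$ is a field, this
kernel equals its own annihilator.

\medskip
Suppose that $Y$ is closed and $IH_*(Y)$ is free. A \emph{Lagrangian} is a graded
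submodule $L\subset IH_*(Y)$ with $L=L^\perp$. It is a direct summand of half the
total rank.

\begin{lemma}\label{lem.complement}
If $R$ is a field, every Lagrangian $H\subset IH_*(Y)$ has a Lagrangian complement.
\end{lemma}
\begin{proof}
Let $n=\dim Y$. For $2i<n$ choose any complement $C_i$ of $H_i$ and put
$C_{n-i}=C_i^\perp$. This is a complement of $H_{n-i}=H_i^\perp$. In the middle
degree, choose a complement $C$ and replace each $x\in C$ by $x-\frac12 h(x)$,
where $h(x)\in H$ is determined by $h(x)\cdot y=x\cdot y$ for all $y\in C$.
\end{proof}

\section{Homology Bundles and Their Classifying Space}
\label{sec.bundles}

Fix $d\geq 2$, and let $P\subset\real^\infty$ be either empty or a standard PL
sphere $S^{d-1}$. A \emph{fiber} is an irreducible Witt space
$F\subset\real^\infty$ of dimension $d$ with $\partial F=P$. We put $\widehat F=F$ if
$P$ is empty and $\widehat F=F\cup_P D^d$ otherwise.

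Let $K$ be a finite simplicial complex with ordered vertices. Consider a compact
polyhedron $E\subset |K|\times\real^\infty$ containing $|K|\times P$, and put
$E_\sigma=E\cap(\sigma\times\real^\infty)$ for $\sigma\in K$. Assume:

\medskip
\noindent\textbf{(B1)} Each \emph{block} $E_\sigma$ is a Witt space of dimension
$d+\dim\sigma$. Its boundary is the union of $\sigma\times P$ and the blocks over the
proper faces of $\sigma$. These pieces are oriented with the same incidence
signs as in a product $\sigma\times F$.

\medskip
As for mock bundles of manifolds \cite[Ch.~II]{brs}, this forces a local product
structure. Regard $E_\sigma$ and $\sigma\times P$ as blocks over the cells
$\sigma\times I$ and $\sigma\times 0$ of $|K|\times I$, with empty blocks over
$|K|\times 1$. Let $x$ be an interior point of the block over a cell $\alpha$, and
$N$ a small neighborhood of $x$ in that block. Then $x$ has a neighborhood in $E$ of
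the form
\begin{equation}\label{equ.local}
N\times c(\lk\alpha),
\end{equation}
compatibly with the blocks. This follows by induction on the cells
$\beta\supset\alpha$. Near $x$, the boundary of the block over $\beta$ is already of the
form $N\times c(\partial D)$, where the ball $D$ is the link of $\alpha$ in $\beta$.
A collar extends this to $N\times c(\partial D)\times I\cong N\times cD$.

We give the interior of each block its intrinsic stratification and extend it
to the boundary by a collar. By (\ref{equ.local}), the inclusions
$E_\tau\subset E_\sigma$ preserve the codimension of strata. So they induce maps of
intersection chain complexes $IC_*(E_\tau)\to IC_*(E_\sigma)$.

\begin{defn}
A \emph{homology bundle} over $K$ is a polyhedron $E$ as above that satisfies (B1) and

\medskip
\noindent\textbf{(B2)} the blocks over the vertices are irreducible, and
$IH_*(E_\tau)\to IH_*(E_\sigma)$ is an isomorphism whenever $\tau\subset\sigma$.

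\medskip
\noindent Two homology bundles are \emph{concordant} if they are the ends of a
homology bundle over the standard triangulation of $K\times I$.
\end{defn}

The embedding in $|K|\times\real^\infty$ serves only to make restriction to faces
unambiguous. Suppose that an abstract block $W$ for $\sigma$ is given and that
its boundary is already embedded. Triangulate $W$ so that $\partial W$ is a full
subcomplex on which the embedding is linear. Send each remaining vertex to the
barycenter of $\sigma$ paired with a new basis vector of $\real^\infty$. This
embeds $W$ as required. We shall therefore construct blocks abstractly.

\begin{lemma}\label{lem.total}
Let $E$ be a homology bundle over $K$.
\begin{enumerate}
\item If $|K|$ is an oriented PL manifold, or if $R=\rat$ and $|K|$ is a Witt space,
then $E$ is a Witt space with boundary $E|_{\partial|K|}\cup(|K|\times P)$.
\item If $K$ is the union of some, but not all, facets of a simplex, then
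$IH_*(E_v)\to IH_*(E)$ is an isomorphism for every vertex $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement (1) follows from (\ref{equ.local}) and (W1). In (2), the last facet meets
the union of the others in a complex of the same kind and of lower dimension.
Apply the Mayer-Vietoris sequence, (B2) and induction.
\end{proof}

Let $\cB$ be the $\Delta$-set whose $q$-simplices are the homology bundles over
$\Delta^q$, with restriction as face maps. A homology bundle over $K$ is the same
thing as a $\Delta$-map $K\to\cB$.

\begin{lemma}
The $\Delta$-set $\cB$ satisfies the Kan condition.
\end{lemma}
\begin{proof}
Let $E$ be a homology bundle over a horn $\Lambda\subset\Delta^q$. Choose a PL
homeomorphism $\Lambda\times I\cong\Delta^q$ that is the identity on
$\Lambda\times 0$. Take $E\times I$ as the block over $\Delta^q$ and
$(E\times 1)\cup(E|_{\partial\Lambda}\times I)$ as the block over the missing
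facet. Lemma \ref{lem.total} gives (B1) and (B2).
\end{proof}

We use the same symbol for a $\Delta$-set and its realization. By the approximation
theorem of Rourke and Sanderson \cite{rsdelta}, a continuous map from a $\Delta$-set
to a Kan $\Delta$-set, which is a $\Delta$-map on a subcomplex, is homotopic
relative to that subcomplex to a $\Delta$-map. Hence concordance classes of
homology bundles over $K$ correspond to homotopy classes of maps $|K|\to\cB$.

Let $\cB_F$ be the component of a fiber $F$. The products $\Delta^q\times F$ form a
contractible subcomplex $*$, which serves as base point. For $q\geq 1$ put
\[ Y_q=\partial(\Delta^q\times F). \]
Every element of $\pi_q\cB_F$ is represented by a $q$-simplex with faces in $*$.
Such a simplex is a Witt space $W$ with $\partial W=Y_q$ for which the fibers over
the vertices induce isomorphisms $IH_*(F)\cong IH_*(W)$. We call $W$ a
\emph{spherical simplex}. Spherical simplices $W_0,\ldots,W_{q+1}$ are the facets of
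a $(q+1)$-simplex if and only if $\sum(-1)^i[W_i]=0$. For $q=1$ this reads
multiplicatively.

Finally we fix the algebraic notation. Let
\[ V(F)=IH_*(F)\ \text{ if } P=\varnothing,\qquad
   V(F)=\bigoplus_{0<i<d}IH_i(F)\ \text{ if } P=S^{d-1}. \]
In the second case $IH_*(F)=R\oplus V(F)$ and $IH_*(F,P)=V(F)\oplus R[d]$, and $V(F)$
is the part of $IH_*(\widehat F)$ in degrees $1,\ldots,d-1$. We call $F$ \emph{highly
connected} if $P=S^{2m-1}$ and $V(F)$ is concentrated in degree $m$. If $R$ is a
field or $F$ is highly connected, then by (W3) the module $V(F)$ is free and its
intersection form $\lambda$ is unimodular. An \emph{isometry} is an isomorphism of
degree zero that preserves $\lambda$ and, if $P=\varnothing$, the class of a regular
point. The self-isometries of $V(F)$ form the group $\Gamma(F)$.

For $k\geq 1$, let $\fg_k(F)$ be the module of endomorphisms $\varphi$ of $V(F)$ of
degree $k$ for which
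\begin{equation}\label{equ.graph}
\{\,[S^k]\times x-[\mathrm{pt}]\times\varphi(x)\ :\ x\in V(F)\,\}
\subset IH_*(S^k\times\widehat F)
\end{equation}
is isotropic. Written out, this is graded skew-adjointness,
$\lambda(\varphi x,y)\pm\lambda(x,\varphi y)=0$, with a Koszul sign that depends only
on the degrees.

\section{Singular Handles}
\label{sec.handles}

\begin{defn}
Let $N$ be a closed Witt space and $z\in IH_j(N)$. A \emph{handle along $z$} is a Witt
cobordism $T$ from $N$ to a closed Witt space $N'$ such that $IH_*(T,N)$ is free of
rank one, on a generator $t$ of degree $j+1$ with $\partial t=z$.
\end{defn}

Multiplying $z$ by a unit of $R$ does not affect the existence of a handle. We
first find a neighborhood of $z$ with as little intersection homology as possible
near degree $j$. It takes the place of Siegel's neighborhoods of irreducible
cycles.

\begin{lemma}\label{lem.support}
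Let $N$ be a closed irreducible Witt space of dimension $n$, let $2\leq j\leq n/2$,
and let $z\in IH_j(N)$. There is a compact subspace $U\subset N$ of codimension zero,
with bicollared irreducible boundary, such that
\begin{enumerate}
\item $IH_i(U)=0$ for $i>j$,
\item $IH_j(U)$ is free of rank one, on a class $u$ that maps to $z$, and
\item $IH_{j-1}(U)$ is free.
\end{enumerate}
\end{lemma}
\begin{proof}
After multiplying by a unit, we may represent $z$ by an allowable PL cycle $\zeta$
whose coefficients are images of integers. Add to $\zeta$ the boundary of a small
$(j+1)$-simplex in the regular part, disjoint from $\zeta$. Then some coefficient
equals $1$. Triangulate $N$ compatibly with the stratification and with the support
$Z$ of $\zeta$.

The second derived neighborhood $U_1$ of $Z$ is a union of pieces
$D^a\times c(\lk\sigma)$, one for each simplex $\sigma$ of $Z$, where $a=\dim\sigma$.
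They are attached along $\partial D^a\times c(\lk\sigma)$ in order of increasing $a$.
The piece for $\sigma$ contributes relative intersection homology
$IH_*(c(\lk\sigma))[a]$. If the interior of $\sigma$ is regular, the piece is an
ordinary $a$-handle lying in the regular part. Suppose that the interior of $\sigma$
lies in a stratum of codimension $c\geq 2$. Allowability gives
\[ a\leq j-c+\bar m(c)\leq j-1-c/2, \]
while by (W2) the local group $IH_b(c(\lk\sigma))$ vanishes unless $b\leq c/2-1$.
So $\sigma$ contributes only in degrees $a+b\leq j-2$.

It follows that the neighborhood of the $(j-2)$-skeleton of $Z$ has no
intersection homology in degrees $\geq j-1$, and that all further pieces are
ordinary handles. The neighborhood $U_0$ of the $(j-1)$-skeleton therefore satisfies
\begin{equation}\label{equ.uzero}
IH_i(U_0)=0\ \text{ for } i\geq j,\qquad IH_{j-1}(U_0)\ \text{ is free},
\end{equation}
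and $U_1=U_0\cup h_1\cup\cdots\cup h_s$ with ordinary $j$-handles $h_i$.

Since $Z$ has codimension at least $2$, the regular part of $N-Z$ is connected. So
is its deformation retract, the regular part of $N-\operatorname{int}U_1$. We can thus
add $1$-handles to $U_0$, in the regular part and away from the $h_i$, to make the
regular part of $\partial U_0$ connected. This preserves (\ref{equ.uzero}). We keep
the notation $U_0,U_1$ for the enlarged spaces.

The class of $\zeta$ in $IH_j(U_1)$ maps, under the injection
$IH_j(U_1)\to IH_j(U_1,U_0)$, to
\[ [h_1]+a_2[h_2]+\cdots+a_s[h_s],\qquad a_i\in\intg, \]
if the handles are suitably numbered. The handles are attached to a connected
manifold, the regular part of $\partial U_0$, and $2\leq j\leq n-2$. By the handle
addition lemma \cite[Ch.~6]{rspl}, we may slide $h_1$ over $h_i$ a total of $a_i$
times, for each $i\geq 2$. These slides are supported in the regular part. Afterwards
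the class of $\zeta$ maps to $[h_1]$.

Put $U=U_0\cup h_1$, shrunk along a collar into the interior of $U_1$. The boundary
of $[h_1]$ in $IH_{j-1}(U_0)$ is zero, because $[h_1]$ comes from $IH_j(U_1)$. The
exact sequence of $(U,U_0)$ and (\ref{equ.uzero}) now give (1), (2) and (3). Finally,
$\partial U$ arises from $\partial U_0$ by surgery on a sphere of codimension at
least $2$ in the regular part, so it is irreducible.
\end{proof}

\begin{prop}\label{prop.handle}
Let $N$ be a closed irreducible Witt space of dimension $n$, and let $z$ generate a
free direct summand of $IH_j(N)$, $j\geq 1$. A handle along $z$ exists in each of the
following cases:
\begin{enumerate}
\item[(a)] $n=2j$ and $z\cdot z=0$;
\item[(b)] $n>2j$ and $R$ is a field.
\end{enumerate}
\end{prop}
\begin{proof}
Let $j=1$. Allowable $1$-cycles lie in the regular part. If $n\geq 3$, then $z$ is,
up to a unit, the class of an embedded circle there. If $n=2$, then $IH_1(N)$ is the
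first homology of the normalization, a closed connected surface. So $z$ is a unit
multiple of a primitive integral class, and again we may use an embedded circle.
The regular part is oriented, so the circle has a product neighborhood. Attach an
ordinary $2$-handle to $N\times I$.

From now on let $j\geq 2$, and take $U$ and $u$ from Lemma \ref{lem.support}. By (W3),
\begin{equation}\label{equ.reldual}
IH_i(U,\partial U)=0\ \text{ for } i<n-j,\qquad IH_{n-j}(U,\partial U)\cong R.
\end{equation}

\emph{Case} (a). The map $IH_j(U)\to IH_j(U,\partial U)\cong R$ sends $u$ to
$\pm z\cdot z=0$. Hence $u$ comes from $IH_j(\partial U)$, and there is an exact
sequence
\[ 0\longrightarrow R\longrightarrow IH_{j-1}(\partial U)\longrightarrow
   IH_{j-1}(U)\longrightarrow 0. \]
So $IH_{j-1}(\partial U)$ is free, and $\widehat U=U\cup c(\partial U)$ is a closed Witt
space by (W2). The groups $IH_i(\widehat U,U)=IH_i(c(\partial U),\partial U)$ vanish
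for $i\leq j$, and the group for $i=j+1$ is $IH_j(\partial U)$. Consequently
$IH_i(U)\cong IH_i(\widehat U)$ for $i<j$, and $IH_j(\widehat U)=0$. By (W2) again,
$c\widehat U$ is a Witt space. Its intersection homology agrees with that of $U$ below
degree $j$ and vanishes from degree $j$ on. Thus $IH_*(c\widehat U,U)$ is free on one
generator of degree $j+1$, with boundary $u$. By excision,
\[ T=(N\times I)\cup_{U\times 1}c\widehat U \]
is a handle along $z$.

\emph{Case} (b). We use induction on $n$. As $j<n-j$, (\ref{equ.reldual}) shows that
$u$ lifts to a nonzero class $z_0\in IH_j(N_0)$, where $N_0=\partial U$ is closed
and irreducible of dimension $n-1$. If $n-1>2j$, there is a handle $T_0$ along $z_0$
by induction.

If $n-1=2j$, we arrange that $z_0\cdot z_0=0$ and obtain $T_0$ from (a). For odd $j$
the equation is automatic. For even $j$, the kernel of $IH_j(N_0)\to IH_j(U)$ is its
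own annihilator and does not contain $z_0$. It therefore contains a class $w$ with
$z_0\cdot w=1$, and we replace $z_0$ by $z_0-\frac12(z_0\cdot z_0)w$.

Now let $N_0\times J\subset N$ be a bicollar of $N_0$, with $J$ an interval, and put
\[ T=(N\times I)\cup_{(N_0\times J)\times 1}(T_0\times J). \]
Then $IH_*(T,N)\cong IH_*(T_0,N_0)$, and the boundary of the generator is the image
$z$ of $z_0$.
\end{proof}

\section{Null-Bordisms with Prescribed Kernel}
\label{sec.realize}

The \emph{augmentation} $IH_0(Y)\to R$ sends the class of each regular point to $1$.
Its kernel is zero if $Y$ is irreducible.

\begin{thm}\label{thm.realize}
Let $Y$ be a closed Witt space of dimension $n\geq 2$. Assume that $R$ is a field,
or that $n$ is even and $IH_*(Y)$ is free and concentrated in degrees $0,n/2,n$. Let
$L\subset IH_*(Y)$ be a Lagrangian whose part of degree zero is the kernel of the
augmentation. Then there is a Witt space $W$ with $\partial W=Y$ such that
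$IH_*(Y)\to IH_*(W)$ is surjective with kernel $L$.
\end{thm}
\begin{proof}
We use induction on the rank of $IH_*(Y)$. Suppose first that $L_i=0$ for all
$i\leq n/2$. Since $L=L^\perp$, the module $L$ is then all of $IH_{>n/2}(Y)$, and
$IH_{n/2}(Y)=0$ if $n$ is even. By (W2) we can take $W=cY$.

Otherwise let $j\leq n/2$ be minimal with $L_j\neq 0$. If $j=0$, let $z$ be the
difference of two points in distinct components of the regular part, and let $T$ be
the trace of an oriented $1$-handle attached at these points. If $j>0$, then $Y$ is
irreducible. Let $z$ be a member of a basis of $L_j$, and let $T$ be a handle along
$z$, which exists by Proposition \ref{prop.handle}. Write $Y'$ for the other end of
$T$.

As $z$ generates a free direct summand, $IH_*(T)=IH_*(Y)/Rz$. By (W3),
$IH_*(T,Y')$ is a copy of $R$ in degree $n-j$, and the composite
\[ IH_{n-j}(Y)\longrightarrow IH_{n-j}(T)\longrightarrow IH_{n-j}(T,Y')\cong R \]
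is $x\mapsto\pm x\cdot z$. It is surjective. Hence $IH_*(Y')\to IH_*(T)$ is injective,
with image $z^\perp/Rz$. This identification preserves intersection numbers, because
the kernel of $IH_*(\partial T)\to IH_*(T)$ is isotropic. It also preserves the
augmentation.

Thus $Y'$ and $L'=L/Rz$ satisfy the hypotheses of the theorem, and the rank has
dropped by two. Let $W'$ be the null-bordism of $Y'$ given by induction, and put
$W=T\cup_{Y'}W'$. Since $IH_*(Y')\to IH_*(T)$ is injective, the Mayer-Vietoris
sequence gives
\[ IH_*(W)=IH_*(T)/L'=IH_*(Y)/L. \qedhere \]
\end{proof}

\section{The Homotopy Groups of the Classifying Space}
\label{sec.homotopy}

Throughout this section, either $R$ is a field or all fibers considered are highly
connected.

A $1$-simplex $W$ of $\cB$ with ends $F_0,F_1$ has a \emph{monodromy}
$\mu_W:V(F_0)\to V(F_1)$, obtained from the isomorphisms
$IH_*(F_0)\cong IH_*(W)\cong IH_*(F_1)$. Monodromies compose around $2$-simplices.

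\begin{prop}\label{prop.edges}
An isomorphism $\mu:V(F_0)\to V(F_1)$ is the monodromy of a $1$-simplex if and only if
it is an isometry.
\end{prop}
\begin{proof}
The boundary of such a simplex is $Y=(-F_0)\cup(I\times P)\cup F_1$. If $P$ is
empty, then $IH_*(Y)=V(F_0)\oplus V(F_1)$. Otherwise $Y$ is a connected sum, and there
are two further summands $R$, in degrees $0$ and $d$. The form on
$V(F_0)\oplus V(F_1)$ is $-\lambda\oplus\lambda$. Let $L$ be spanned by the classes
$(-x,\mu x)$ and, if $P\neq\varnothing$, the fundamental class of $Y$.

If $\mu=\mu_W$, then $L$ is the kernel of $IH_*(Y)\to IH_*(W)$. So it is isotropic, and
$\mu$ is an isometry. Conversely, if $\mu$ is an isometry, then $L$ is a Lagrangian
to which Theorem \ref{thm.realize} applies. Since $L$ is a complement both of
$IH_*(F_0)$ and of $IH_*(F_1)$, the resulting $W$ is a $1$-simplex, and its monodromy
is $\mu$.
\end{proof}

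Fix a fiber $F$, and let $H=IH_*(F)$ and $V=V(F)$. We embed $F$ in
$Y_q=\partial(\Delta^q\times F)$ over a vertex. For a spherical $q$-simplex $W$, put
\[ L(W)=\ker\bigl(IH_*(Y_q)\longrightarrow IH_*(W)\bigr), \]
so that $IH_*(Y_q)=H\oplus L(W)$. For the product we have
\begin{equation}\label{equ.lq}
L^q:=L(\Delta^q\times F)\cong IH_*(F,P)[q-1].
\end{equation}
This module is spanned by the classes $[\partial\Delta^q]\times x$, $x\in V$, and, if
$P\neq\varnothing$, the fundamental class of $Y_q$.

\begin{prop}\label{prop.null}
If $W$ is a spherical $q$-simplex with $L(W)=L^q$, then $W$ represents the trivial
element of $\pi_q\cB_F$.
\end{prop}
\begin{proof}
Place $W$ over a facet $A$ of $\Delta^{q+1}$, and the product over the complementary
horn $\Lambda$. We must extend this bundle over $\Delta^{q+1}$. The boundary of the
missing block is the closed Witt space
\[ Y=W\cup_{Y_q}Q,\qquad Q=(\Lambda\times F)\cup(\Delta^{q+1}\times P), \]
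of dimension $d+q$. It suffices to find a Witt space $Z$ with $\partial Z=Y$ for which
$H\to IH_*(Z)$ is an isomorphism. Condition (B2) for the other faces then follows.

The space $Q$ is $\Lambda\times F$ with a collar attached along $\Lambda\times P$. Thus
the inclusions of $Q$ and of $A\times F$ into $\Delta^{q+1}\times F$ are both
isomorphisms on intersection homology. So the kernel of $IH_*(Y_q)\to IH_*(Q)$ is
$L^q$, which is also the kernel of the map to $IH_*(W)$. The Mayer-Vietoris sequence
and (\ref{equ.lq}) yield an exact sequence
\begin{equation}\label{equ.mv}
0\longrightarrow H\longrightarrow IH_*(Y)\longrightarrow IH_*(F,P)[q]
\longrightarrow 0.
\end{equation}

Suppose that $F$ is highly connected, of dimension $2m$. Then $IH_*(Y)$ is free. It
consists of $H$, in degrees $0$ and $m$, and of two summands in degrees $m+q$ and
$2m+q$. The middle dimension $m+q/2$ lies strictly between $m$ and $m+q$. By (W2),
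$Z=cY$ is a Witt space with $IH_*(Z)=H$.

Suppose that $R$ is a field. By (\ref{equ.mv}) and duality for $F$, the subspace $H$
has half the dimension of $IH_*(Y)$. It is isotropic, because two of its cycles can
be placed over different interior points of $\Lambda$. So $H$ is a Lagrangian, and
it has a Lagrangian complement $C$ by Lemma \ref{lem.complement}. By (\ref{equ.mv}),
$Y$ is irreducible and $C_0=0$. Theorem \ref{thm.realize}, applied to $C$, produces
$Z$.
\end{proof}

In particular, $\pi_1\cB_F\to\Gamma(F)$ is an isomorphism. It is surjective by
Proposition \ref{prop.edges}. It is injective by Proposition \ref{prop.null}, since
$\mu_W=\mathrm{id}$ implies $L(W)=L^1$.

Now let $q\geq 2$. For a spherical $q$-simplex $W$ and $x\in V$, let $\varphi_W(x)$ be
the image of $[\partial\Delta^q]\times x$ in $IH_*(W)\cong H$. It has positive degree
and so lies in $V$. Thus $\varphi_W$ is an endomorphism of $V$ of degree $q-1$, and
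$L(W)$ is spanned by the classes
\begin{equation}\label{equ.lw}
[\partial\Delta^q]\times x-[\mathrm{pt}]\times\varphi_W(x),\qquad x\in V,
\end{equation}
and, if $P\neq\varnothing$, the fundamental class. In particular $\varphi_W=0$ implies
$L(W)=L^q$.

\begin{thm}\label{thm.highly}
Let $F$ be a highly connected fiber of dimension $2m\geq 2$. Then monodromy is a
homotopy equivalence $\cB_F\simeq B\Aut(IH_m(F),\lambda)$. Another highly connected
fiber lies in $\cB_F$ if and only if its form is isometric to that of $F$.
\end{thm}
\begin{proof}
The components and the fundamental group have been determined above. For $q\geq 2$,
the map $\varphi_W$ has positive degree, while $V$ is concentrated in one degree. So
$\varphi_W=0$, and $\pi_q\cB_F=0$ by Proposition \ref{prop.null}.
\end{proof}

\begin{thm}\label{thm.homotopy}
Let $R$ be a field. Two fibers lie in the same component of $\cB$ if and only if their
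modules $V$ are isometric. The maps $W\mapsto\mu_W$ and $W\mapsto\varphi_W$ induce
isomorphisms
\[ \pi_1\cB_F\cong\Gamma(F),\qquad \pi_{k+1}\cB_F\cong\fg_k(F)\quad(k\geq 1), \]
and $\Gamma(F)$ acts on $\fg_k(F)$ by conjugation.
\end{thm}
\begin{proof}
Only the higher homotopy groups remain to be treated. Let $q=k+1\geq 2$. The classes
(\ref{equ.lw}) are supported in $\partial\Delta^q\times\operatorname{int}F$, which is
open both in $Y_q$ and in $S^k\times\widehat F$. Since $L(W)$ is isotropic, so is
(\ref{equ.graph}). Hence $\varphi_W\in\fg_k(F)$.

Let $Z$ be a $(q+1)$-simplex whose facets are spherical simplices $W_i$, lying over
$A_i\subset\Delta^{q+1}$. For an intersection cycle $\zeta$ in $F$ we have
$\sum(-1)^i\partial A_i\times\zeta=0$ as a chain in $Z$. Since $IH_*(Z)\cong H$, this
gives $\sum(-1)^i\varphi_{W_i}=0$. Therefore $\varphi$ is a well-defined homomorphism
on $\pi_q\cB_F$. It is injective by Proposition \ref{prop.null}.

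Given $\varphi\in\fg_k(F)$, let $L\subset IH_*(Y_q)$ be spanned by the classes
(\ref{equ.lw}) formed with $\varphi$, together with the fundamental class if
$P\neq\varnothing$. Then $L$ is isotropic and complementary to $H$, hence a
Lagrangian. Moreover $Y_q$ is irreducible and $L_0=0$. Theorem \ref{thm.realize}
gives a spherical simplex $W$ with $L(W)=L$, that is, with $\varphi_W=\varphi$.

To identify the action of $\pi_1$, consider for any $\Delta$-map $S\to\cB$ the double
complex
\[ \prod_{\sigma\in S_a}IC_b(E_\sigma). \]
Its differentials are the boundary of chains and the alternating sum of the face
inclusions. Filtering by $a$ gives a spectral sequence, natural in $S$, with
$E_2^{a,b}=H^a(S;\mathcal H_b)$. Here $\mathcal H_b$ is the local system
$\sigma\mapsto IH_b(E_\sigma)$.

Take $S=*\cup\Delta^q\simeq S^q$, mapped by $W$. A class $x=[\zeta]\in V$ is
represented over $*$ by the chains $\Delta^a\times\zeta$, up to signs. The
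obstruction to extending these over the remaining simplex is the class of
$\partial\Delta^q\times\zeta$ in $IH_*(W)$. So the differential
\[ d_q:H^0(S;\mathcal H_j)\longrightarrow H^q(S;\mathcal H_{j+q-1}) \]
is $\varphi_W$, up to a sign depending only on $q$ and $j$.

A free homotopy from $W$ to $W'$ may be taken to be a $\Delta$-map on a triangulation of
$S\times I$. Restriction to either end is an isomorphism of spectral sequences from
$E_2$ on. The two resulting identifications of the coefficients differ by the
monodromy $\mu$ along the track of the base point. Hence
$\varphi_{W'}=\mu\varphi_W\mu^{-1}$.
\end{proof}

\begin{example}
Over a field, every finite-dimensional graded space concentrated in degrees
$1,\ldots,d-1$, with a nondegenerate graded symmetric form, is $V(F)$ for some fiber
with spherical boundary. Connected sums of the manifolds $S^i\times S^{d-i}$ account
for everything except a symmetric form in the middle degree $m$, where $m$ is even.
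Such a form is a sum of forms $\langle a\rangle$, and up to squares $a$ is the image
of an even integer. The Thom space of a rank $m$ bundle over $S^m$ with that Euler
number realizes $\langle a\rangle$. Thus Theorem \ref{thm.homotopy} determines
$\pi_0\cB$ completely.
\end{example}

\begin{example}
Let $R=\rat$ and let $F=S^d$ be closed. The class
$[S^d\times\mathrm{pt}]-t[\mathrm{pt}\times S^d]$ has self-intersection
$\pm t(1+(-1)^d)$. So $\cB_F$ is a $K(\rat,d+1)$ for odd $d$ and is contractible for
even $d$. For instance, the twistor bundle $\mathbb{CP}^3\to S^4$, with fiber $S^2$,
extends over the $5$-simplex: the cone on $\mathbb{CP}^3$ is a Witt space with the
intersection homology of $S^2$. No manifold can serve as this block, because
$p_1(\mathbb{CP}^3)\neq 0$ rationally.
\end{example}

\section{Hermitian K-Theory and Characteristic Classes}
\label{sec.ktheory}

Let $W_{g,1}$ be $\#_g(S^m\times S^m)$ with an open disc removed. Gluing a product
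bundle with fiber $(S^{2m-1}\times I)\#(S^m\times S^m)$ to the boundary gives maps
$\cB_{W_{g,1}}\to\cB_{W_{g+1,1}}$. Let $\cB_\infty$ be their mapping telescope. Put
$G_\infty(R)=\bigcup_g Sp_{2g}(R)$ if $m$ is odd, and
$G_\infty(R)=\bigcup_g O_{g,g}(R)$ if $m$ is even.

\begin{cor}\label{cor.gw}
For every $m\geq 1$ there is a homotopy equivalence
$\cB_\infty\simeq BG_\infty(R)$. Hence $\cB_\infty^+$ is the identity component of
the hermitian K-theory space of even $(-1)^m$-symmetric unimodular forms over $R$.
\end{cor}
\begin{proof}
By Theorem \ref{thm.highly} the spaces $\cB_{W_{g,1}}$ are aspherical, and on
fundamental groups the stabilization maps are the standard inclusions. The identity
component in question is $BG_\infty(R)^+$; see \cite{karoubi}, \cite{hs}.
\end{proof}

A smooth $W_{g,1}$-bundle with trivialized boundary becomes a homology bundle after
triangulation. We can therefore ask which of its characteristic classes extend to
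singular bundles.

\begin{cor}\label{cor.kappa}
Let $R=\intg$. Then $H^*(\cB_\infty;\rat)$ is a polynomial algebra on classes
$x_{4i-2m}$, $4i>2m$, which restrict to the classes $\kappa_{L_i}$ on smooth bundles.
Thus a stable rational characteristic class of smooth $W_{g,1}$-bundles extends to
homology bundles if and only if it is a polynomial in the $\kappa_{L_i}$.
\end{cor}
\begin{proof}
By Borel \cite{borel}, $H^*(BG_\infty(\intg);\rat)$ is a polynomial algebra with one
generator in each positive degree congruent to $2m$ modulo $4$. By the signature
theorem for families \cite{atiyah}, the generators can be chosen to pull back to the
$\kappa_{L_i}$; see also \cite{krw}. Apply Corollary \ref{cor.gw}.
\end{proof}

For surfaces, the Miller-Morita-Mumford classes are algebraically independent in the
stable range \cite{mw}, and the $\kappa_{L_i}$ are nonzero multiples of the odd ones.
So the odd classes extend to singular bundles and the even classes do not.

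For general fibers the space $\cB_F$ is not aspherical. Over $\rat$, however, its
higher homotopy groups are invisible to homology. The proof uses the familiar
device of letting a central element act with nontrivial weights.

\begin{thm}\label{thm.homology}
Let $R=\rat$, and let $F$ be any fiber with boundary $S^{d-1}$. Then monodromy
\[ \cB_F\longrightarrow B\Gamma(F) \]
is an isomorphism on integral homology, and hence on every generalized homology and
cohomology theory.
\end{thm}
\begin{proof}
Let $\theta$ act on the degree $i$ part of $V(F)$ as multiplication by $2^{2i-d}$.
This is an isometry, and it is central in $\Gamma=\Gamma(F)$. By Theorem
\ref{thm.homotopy}, the homotopy groups $\pi_{k+1}=\fg_k(F)$ of the universal cover
$\widetilde\cB$ are finite-dimensional rational vector spaces, and $\theta$ acts on
$\pi_{k+1}$ as multiplication by $4^k$.

Consequently $M_b=H_b(\widetilde\cB;\intg)$ is a finite-dimensional rational vector
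space for $b>0$. All eigenvalues of $\theta$ on $M_b$ are of the form $4^w$ with
$w>0$. Indeed, this holds for the Eilenberg-MacLane spaces $K(\pi_{k+1},k+1)$, and it
passes up the Postnikov tower by the Serre spectral sequence.

Thus $\theta-1$ is an automorphism of the $\Gamma$-module $M_b$. Being central,
$\theta$ acts as the identity on $H_*(\Gamma;M_b)$. So $\theta-1$ induces a map on this
group that is both invertible and zero, and $H_*(\Gamma;M_b)=0$ for $b>0$. The Serre
spectral sequence of $\widetilde\cB\to\cB_F\to B\Gamma$ gives the result.
\end{proof}

\begin{example}
In general $\Gamma(F)$ is the product of the groups $GL(IH_i(F))$, $0<i<d/2$, and, for
even $d$, the isometry group of the middle form. If $d=3$ and
$\widehat F=\#_g(S^1\times S^2)$, then $\cB_F$ has the homology of $BGL_g(\rat)$. In
this way the algebraic K-theory of $\rat$ also appears in the stable homology of
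moduli of singular spaces.
\end{example}

\section{Transfer of the Witt Orientation}
\label{sec.transfer}

Let $R=\rat$ and $P=S^{d-1}$. Let $B=|K|$ be a closed Witt space of dimension $n$,
and let $E$ be a homology bundle over $K$. By Lemma \ref{lem.total},
\[ \widehat E=E\cup_{B\times P}(B\times D^d) \]
is a closed Witt space, with a projection $p:\widehat E\to B$. So we have a class
\[ p_*[\widehat E]_{\Witt}\in\Omega^{\Witt}_{n+d}(B). \]
If $\widehat E$ is the total space of a block bundle $\xi$ with manifold fiber, then by
\cite{banagl} this class is $p_*\xi^![B]_{\Witt}$, the transfer of the orientation of
$B$ followed by projection. The modules $V(E_v)$ with their forms constitute a flat
graded bundle $\mathcal V(E)$ over $B$.

\begin{thm}\label{thm.transfer}
The class $p_*[\widehat E]_{\Witt}$ depends only on the isometry class of
$\mathcal V(E)$. Hence so do the images in $B$ of the $L$-homology orientation of
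$\widehat E$ and of its Goresky-MacPherson $L$-class. If $\mathcal V(E)$ is trivial with
fiber $V(F)$, then
\[ p_*[\widehat E]_{\Witt}=[\widehat F]\cdot[B]_{\Witt},\qquad
   p_*L_*(\widehat E)=\sigma(\widehat F)\,L_*(B). \]
\end{thm}
\begin{proof}
We may assume that $B$ is connected. Let $E_0,E_1$ be homology bundles with isometric
flat bundles. By Theorem \ref{thm.homotopy}, their classifying maps $f_0,f_1$ land in
one component $\cB_F$. We define a homomorphism
\[ t:\Omega^{\Witt}_n(\cB_F\times B)\longrightarrow\Omega^{\Witt}_{n+d}(B). \]
Given $(f,g):X\to\cB_F\times B$, triangulate $X$ and deform $f$ to a $\Delta$-map.
This gives a homology bundle $E_f$ over $X$, and we take the class of
$\widehat E_f\to X\to B$. Triangulations and $\Delta$-maps chosen on the boundary of a
Witt bordism extend over the bordism, the latter by the approximation theorem. So
Lemma \ref{lem.total} shows that $t$ is well defined. By construction
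$t[B,(f_i,\mathrm{id})]=p_*[\widehat E_i]_{\Witt}$.

The maps $f_0,f_1$ become homotopic in $B\Gamma(F)$. By Theorem \ref{thm.homology},
the map $\cB_F\times B\to B\Gamma(F)\times B$ is an isomorphism on Witt bordism. Hence
$[B,(f_0,\mathrm{id})]=[B,(f_1,\mathrm{id})]$, and the first claim follows on applying
$t$. The $L$-homology orientation and the $L$-class are images of the Witt
orientation under natural transformations \cite{blm}, which gives the second claim.
For the last one, compare $E$ with $B\times F$ and use the product formula for
$L$-classes.
\end{proof}

\end{document}
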